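\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\title{A short construction of operators with a prescribed $\varepsilon$-hypercyclicity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\veps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Given $\veps\in(0,1)$, Bayart has constructed, on a class of Banach spaces containing $\ell^2$, an operator which is $\delta$-hypercyclic for every $\delta\in(\veps,1)$ and for no $\delta\in(0,\veps)$. We give a short and self-contained proof of this theorem, using a weighted shift whose weights come from a single formula.
\end{abstract}

\maketitle

\section{Introduction}

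An operator on a real or complex separable Banach space is hypercyclic when one of its orbits is dense; the book \cite{BM09} is a general reference. One may ask how much of this property survives when the orbit is allowed to miss each target by some error. A uniformly bounded error still forces hypercyclicity, by a theorem of Feldman \cite{Fel02}. Badea, Grivaux and M\"uller \cite{BGM10} considered instead an error proportional to the norm of the target.

\begin{definition}
Let $\delta\in(0,1)$. An operator $T$ on a Banach space $Z$ is \emph{$\delta$-hypercyclic} if there is $x\in Z$ such that each non-zero $y\in Z$ satisfies $\|T^nx-y\|\leq\delta\|y\|$ for some $n\geq0$.
\end{definition}

This notion is strictly weaker than hypercyclicity. Examples were found on $\ell^1$ in \cite{BGM10}, on $\ell^2$ by Bayart \cite{Bay10}, and on many other spaces by Tapia-Garc\'ia \cite{Tap21}. Bayart \cite{Bay24} then showed that the infimum of the admissible values of $\delta$ can be prescribed.

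His result is set in the following spaces. A basis $(f_n)_{n\geq0}$ of a Banach space $Y$ is \emph{$1$-unconditional} if $\|\sum b_nf_n\|\leq\|\sum a_nf_n\|$ for all finite scalar sequences with $|b_n|\leq|a_n|$. Its \emph{backward shift} $B$ is given by $Bf_0=0$ and $Bf_n=f_{n-1}$ for $n\geq1$. Given such a basis and another Banach space $X$, we write $\bigoplus_YX$ for the Banach space of all sequences $x=(x_n)_{n\geq0}$ in $X$ such that $\sum_n\|x_n\|f_n$ converges in $Y$, with the norm $\|x\|=\|\sum_n\|x_n\|f_n\|_Y$.

\begin{theorem}[{\cite[Theorem 1.2]{Bay24}}]\label{thm:main}
Let $X$ and $Y$ be infinite dimensional separable Banach spaces. Suppose that $X$ has a $1$-unconditional basis and that $Y$ has a normalized $1$-unconditional basis whose backward shift is bounded. Then, for each $\veps\in(0,1)$, some operator on $Z=\bigoplus_YX$ is $\delta$-hypercyclic for every $\delta\in(\veps,1)$ and for no $\delta\in(0,\veps)$.
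\end{theorem}

The choice $X=Y=\ell^p$ with $1\leq p<\infty$, or $X=Y=c_0$, gives examples on these spaces. For the Hilbert space, F\'avaro, Pellegrino, Pinto and Ribeiro \cite{FPPR} have refined Bayart's construction so that the value $\delta=\veps$ is admissible too.

Our aim is to give a simpler proof of Theorem \ref{thm:main}. We keep the framework of \cite{Bay10,Tap21,Bay24}. The operator is a backward shift with operator weights, these weights come in blocks whose product is the identity, and the targets which cannot be approached are the large multiples of one vector. Moreover, the intermediate value argument in Lemma \ref{lem:functionals} is a dual form of \cite[Lemma 2.1]{Bay24}.

What changes is the choice of the weights. In \cite{Tap21,Bay24,FPPR} they all fix a \emph{vector} $e_0$. They are defined case by case, the lengths of the blocks are chosen by induction, and the partial products and their inverses have to be followed coordinate by coordinate. Here the weights of the $k$-th block fix a \emph{functional} $\varphi_k$ and act as scalars on its kernel. The invariance of $\varphi_k$ gives the negative half of the theorem in one line, and the expansion of its kernel gives the positive half. The blocks simply start at the squares, and the usual Baire category argument (see \cite[Chapter 1]{BM09}) takes the place of the $\veps$-hypercyclicity criterion of \cite{Tap21}.

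Theorem \ref{thm:main} is proved in Sections \ref{sec:functionals}--\ref{sec:positive}. Section \ref{sec:remarks}, which is not needed for that proof, removes the assumption that $X$ has a basis and deals with the value $\delta=\veps$.

\section{Proofs}

We fix $\veps\in(0,1)$. We denote by $(e_n)_{n\geq0}$ the basis of $X$, which we normalize, so that its coordinate functionals $e_n^*$ have norm $1$. The space $Z$ is separable, and the subspace $Z_0$ of finitely supported sequences is dense in it. Since $(f_n)$ is normalized and $1$-unconditional, we have
$$\sup_j\|x_j\|\leq\|x\|\leq\sum_j\|x_j\|\qquad(x\in Z),$$
and the norm of $Z$ is monotone: if $x\in Z$ and $\|x'_j\|\leq c\|x_j\|$ for all $j$, then $x'\in Z$ and $\|x'\|\leq c\|x\|$.

\subsection{A sequence of functionals}\label{sec:functionals}

\begin{lemma}\label{lem:functionals}
There are functionals $(\varphi_k)_{k\geq1}$ of norm $1$ on $X$ and a bounded sequence $(u_k)_{k\geq1}$ in $X$ such that
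\begin{enumerate}[\rm(i)]
\item $\varphi_k(u_k)=1$, and $\varphi_k(u_l)=0$ for $l<k$;
\item $\varphi_k(e_0)=\veps$ for all $k$;
\item $\varphi_k(a)\to\veps e_0^*(a)$ for all $a\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The continuous function $t\mapsto\|\veps e_0^*+te_k^*\|$ is at most $1$ at $t=1-\veps$ and at least $1$ at $t=1$. It therefore equals $1$ at some $t_k\in[1-\veps,1]$. Take
$$\varphi_k=\veps e_0^*+t_ke_k^*,\qquad u_k=e_k/t_k.$$
Then (i) and (ii) are clear, and (iii) holds because $e_k^*(a)\to0$.
\end{proof}

\subsection{The weights and the operator}

Let $P_ka=\varphi_k(a)u_k$ and $Q_k=\Id-P_k$. These are complementary projections, the range of $Q_k$ is $H_k=\ker\varphi_k$, and $C=\sup_k\|P_k\|$ is finite. We define invertible operators $W_n$ on $X$ by $W_0=\Id$ and
\begin{equation}\label{eq:W}
W_{k^2+r}=P_k+2^rQ_k\qquad(k\geq1,\ 0\leq r\leq2k).
\end{equation}
Each $n\geq1$ occurs exactly once as an index in \eqref{eq:W}, and $W_n=\Id$ when $n$ is a square. Our weights are the operators $A_n=W_{n-1}^{-1}W_n$, $n\geq1$. Each of them is $\Id$, $P_k+2Q_k$ or $P_k+4^{-k}Q_k$ for some $k$. Since $P_k+sQ_k=s\,\Id+(1-s)P_k$, they all have norm at most $2+C$. Hence
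$$T(x_0,x_1,\dots)=(A_1x_1,A_2x_2,\dots)$$
defines an operator on $Z$ with $\|T\|\leq(2+C)\|B\|$. The products of the weights telescope:
\begin{equation}\label{eq:iterates}
(T^nx)_j=W_j^{-1}W_{n+j}\,x_{n+j}\qquad(n,j\geq0).
\end{equation}

\subsection{$\delta$-hypercyclicity fails for $\delta<\veps$}\label{sec:negative}

Let $x\in Z$ and $y=(se_0,0,\dots)$ with $s>0$. Given $n\geq0$, let $k=\max(1,\lfloor\sqrt n\rfloor)$. Then $\varphi_k\circ W_n=\varphi_k$ by \eqref{eq:W}, so that \eqref{eq:iterates} with $j=0$ and (ii) give
\begin{equation}\label{eq:lower}
\|T^nx-y\|\geq|\varphi_k(W_nx_n-se_0)|=|\varphi_k(x_n)-\veps s|\geq\veps s-\|x\|.
\end{equation}
If $\delta<\veps$ and $s$ is large enough, the right-hand side exceeds $\delta s=\delta\|y\|$, whatever the value of $n$. Thus $T$ is not $\delta$-hypercyclic.

\subsection{$\delta$-hypercyclicity holds for $\delta>\veps$}\label{sec:positive}

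Set $n_k=k^2+k$. We first show that short sequences with entries in $H_k$ have small preimages under $T^{n_k}$.

\begin{lemma}\label{lem:lift}
Let $0\leq N<k$ and let $z=(z_0,\dots,z_N,0,\dots)$ with $z_j\in H_k$ for all $j$. There is $v\in Z$ such that $T^{n_k}v=z$ and $\|v\|\leq2^{-k}\|z\|\sum_{j=0}^N\|W_j\|$.
\end{lemma}

\begin{proof}
Set $v_{n_k+j}=2^{-k-j}W_jz_j$ for $0\leq j\leq N$, the other entries of $v$ being zero. The bound on $\|v\|$ is clear. For $1\leq j\leq N$, the vector $W_jz_j$ is a linear combination of $z_j$ and $u_l$, where $l=\lfloor\sqrt j\rfloor<k$. By (i) it belongs to $H_k$, as does $W_0z_0=z_0$. Since $k+j\leq2k$, the operator $W_{n_k+j}$ acts on $H_k$ as multiplication by $2^{k+j}$. Hence $W_{n_k+j}v_{n_k+j}=W_jz_j$ for $0\leq j\leq N$, and $T^{n_k}v=z$ by \eqref{eq:iterates}.
\end{proof}

Now let $y=(y_0,\dots,y_N,0,\dots)\in Z_0$. Since $\|\varphi_k\|=1$, we can choose $h_k\in X$ with $\varphi_k(h_k)=1$ and $\|h_k\|\to1$. Define $z(k)\in Z_0$ by
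$$z_j(k)=y_j-\varphi_k(y_j)h_k\in H_k.$$
By (iii), $\|z_j(k)-y_j\|\to\veps|e_0^*(y_j)|\leq\veps\|y_j\|$ for each $j\leq N$, so that $\lim_k\|z(k)-y\|\leq\veps\|y\|$. In particular $(z(k))$ is bounded, and Lemma \ref{lem:lift} provides vectors $v(k)$, $k>N$, with $T^{n_k}v(k)=z(k)$ and
\begin{equation}\label{eq:approx}
v(k)\to0,\qquad\lim_{k}\|T^{n_k}v(k)-y\|\leq\veps\|y\|.
\end{equation}

For $y\in Z_0$ and $m\geq1$, consider the open set
$$U_{y,m}=\{x\in Z:\ \|T^nx-y\|<\veps\|y\|+1/m\text{ for some }n\geq0\}.$$
If $w\in Z_0$, then $T^{n_k}w=0$ for large $k$. By \eqref{eq:approx}, the vectors $w+v(k)$ tend to $w$ and eventually lie in $U_{y,m}$. Thus $U_{y,m}$ is dense. Let $\mathcal D$ be a countable dense subset of $Z_0$. By Baire's theorem, some $x\in Z$ belongs to $U_{y,m}$ for all $y\in\mathcal D$ and all $m\geq1$. The inequality
$$\inf_{n\geq0}\|T^nx-y\|\leq\veps\|y\|$$
then holds for $y\in\mathcal D$. Both sides are continuous in $y$, so it holds for all $y\in Z$. Therefore $T$ is $\delta$-hypercyclic for every $\delta\in(\veps,1)$, and Theorem \ref{thm:main} is proved. \qed

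\subsection{Concluding remarks}\label{sec:remarks}

The basis of $X$ was used only to obtain Lemma \ref{lem:functionals}, and one can do without it.

\begin{remark}
Theorem \ref{thm:main} holds for every infinite dimensional separable Banach space $X$, as was already the case for the examples of \cite{Tap21}. Indeed, choose $e_0$ and $e_0^*$ with $\|e_0\|=\|e_0^*\|=e_0^*(e_0)=1$, and a dense sequence $(a_k)_{k\geq1}$ in $X$. Suppose that $u_1,\dots,u_{k-1}\in\ker e_0^*$ have been defined. Take a functional $\psi_k$ of norm $1$ which vanishes at $e_0,a_1,\dots,a_k,u_1,\dots,u_{k-1}$, and a vector $w_k$ with $\psi_k(w_k)=1$ and $\|w_k\|\leq2$. By continuity, $\varphi_k=\veps e_0^*+t_k\psi_k$ has norm $1$ for some $t_k\in[1-\veps,1+\veps]$. Set $u_k=(w_k-e_0^*(w_k)e_0)/t_k\in\ker e_0^*$. Then $\|u_k\|\leq4/(1-\veps)$ and $\psi_k\to0$ pointwise, so that (i)--(iii) hold.
\end{remark}

Theorem \ref{thm:main} says nothing about $\delta=\veps$. This value can be excluded on $\ell^1$ \cite[Theorem 2.4]{Bay24}, and it can be included on $\ell^2$ \cite[Theorem A]{FPPR}. Small changes in our operator produce both behaviours on all the spaces considered here. For the second one we let the error depend on the coordinate, an idea which is also present in \cite{FPPR}.

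\begin{theorem}
Let $Z$ be as in Theorem \ref{thm:main} and let $\veps\in(0,1)$. There are operators $T_1$ and $T_2$ on $Z$ such that, for $\delta\in(0,1)$, $T_1$ is $\delta$-hypercyclic exactly when $\delta>\veps$ and $T_2$ is $\delta$-hypercyclic exactly when $\delta\geq\veps$.
\end{theorem}

\begin{proof}
To define $T_1$, let $c=(1-\veps)/2$ and replace $\veps$ by $\veps+c/k$ in the construction of $\varphi_k$. Then $t_k\geq c$, properties (i) and (iii) are unchanged, and $\varphi_k(e_0)=\veps+c/k$. Also replace $W_n$ by $W_n/(n+1)$, which multiplies $A_n$ by $n/(n+1)$. In Lemma \ref{lem:lift}, the entry $v_{n_k+j}$ must be multiplied by $(n_k+j+1)/(j+1)\leq(k+1)^2$. Since $(k+1)^22^{-k}\to0$, \eqref{eq:approx} still holds, and $T_1$ is $\delta$-hypercyclic for $\delta>\veps$. On the other hand, as $k\leq n+1$, estimate \eqref{eq:lower} becomes
$$\|T_1^nx-y\|\geq\Big(\veps+\frac ck\Big)s-\frac{\|x\|}{n+1}\geq\veps s+\frac{cs-\|x\|}{k}.$$
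This exceeds $\veps\|y\|$ for all $n$ once $s>\|x\|/c$.

To define $T_2$, return to the original $\varphi_k$, $W_n$ and $T$. The operators $S_ja=a-e_0^*(a)e_0/(j+2)$ and their inverses have norm at most $2$, so $Sx=(S_jx_j)_{j\geq0}$ is an automorphism of $Z$. We set $T_2=S^{-1}TS$. With $d_j=\veps/(j+2)$, the functional $\varphi_{k,j}=\varphi_k\circ S_j=\varphi_k-d_je_0^*$ has norm between $1-d_j$ and $1+d_j$.

Let $x\in Z$, let $j\geq1$ be a square, and let $y$ have $se_0$ as its $j$-th entry and zeros elsewhere. For $n\geq0$ and $k=\lfloor\sqrt{n+j}\rfloor$, \eqref{eq:iterates} gives $\varphi_{k,j}((T_2^nx)_j)=\varphi_k(S_{n+j}x_{n+j})$. Hence
$$(1+d_j)\|T_2^nx-y\|\geq(\veps-d_j)s-2\|x\|.$$
Taking $j$ and then $s$ large, we see that $T_2$ is not $\delta$-hypercyclic for $\delta<\veps$.

Finally, set $\beta_j=(\veps-d_j)/(1-d_j)\in(0,\veps)$ and $p(y)=\|\sum_j\beta_j\|y_j\|f_j\|_Y$, which is a continuous norm on $Z$. Let $y\in Z_0$. For each $j$ we have
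$$\limsup_k\operatorname{dist}(y_j,\ker\varphi_{k,j})=\limsup_k\frac{|\varphi_{k,j}(y_j)|}{\|\varphi_{k,j}\|}\leq\beta_j\|y_j\|.$$
So there are vectors $z(k)$, supported in the support of $y$, such that $S_jz_j(k)\in H_k$ for all $j$ and $\limsup_k\|z(k)-y\|\leq p(y)$. Lemma \ref{lem:lift}, applied to $Sz(k)$, gives $v(k)\to0$ with $T_2^{n_k}S^{-1}v(k)=z(k)$. The Baire argument of Section \ref{sec:positive}, with $p(y)$ in place of $\veps\|y\|$, now yields $x\in Z$ such that $\inf_n\|T_2^nx-y\|\leq p(y)$ for all $y\in Z$. If $y\neq0$, let $g\in Y^*$ be a norming functional of norm $1$ for $\sum_j\beta_j\|y_j\|f_j$. Then
$$0<p(y)\leq\sum_j\beta_j\|y_j\|\,|g(f_j)|<\veps\sum_j\|y_j\|\,|g(f_j)|\leq\veps\|y\|,$$
the last inequality being a consequence of $1$-unconditionality. Thus $T_2$ is $\veps$-hypercyclic.
\end{proof}

\end{document}
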